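\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bl}{\bar\lambda}
\newcommand{\cK}{\mathcal K}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Germs without comparison principle:\\ a microscopic derivation of junction conditions in traffic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive junction conditions for traffic flow from a microscopic model with a general, non-monotone rule at the junction. The roads are totally asymmetric exclusion processes. The junction is any finite-state Markov mechanism which can be reset and which keeps each road below its capacity. No $L^1$-contraction or comparison principle is assumed.

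For any number of roads, we show that the flux of a stationary state is determined by the set of saturated roads and by the demands on the other roads, and that these fluxes govern every hydrodynamic limit. For 1:2 and 2:1 junctions we identify the effective germ: it is built from one point and three continuous curves. An explicit inequality between these curves decides whether the limit is deterministic for almost all Riemann data, or random for an open set of them. Finally, any three admissible curves through a point are approximated by those of a microscopic junction. In particular random limits do occur.
\end{abstract}

\tableofcontents

\section{Introduction}

After a foreword on the aims of the paper, this section describes the microscopic and macroscopic models, states the results, and compares them with earlier work.

\subsection{Foreword}

At a large scale, the density of vehicles on a road solves a scalar conservation law. At a junction one has to add a set of admissible traces, called a germ. With three roads or more there are very many candidates, and one would like to know which of them come from an actual rule of traffic.

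Cardaliaguet, Forcadel and Monneau \cite{CFM} answered this question for periodic traffic lights on three roads, starting from a model in which the traffic is already a continuum. They left open the derivation from a microscopic model and the case of four roads or more. Their proof also rests on the $L^1$-contraction of the model, just as other derivations rest on a comparison principle for a Hamilton-Jacobi equation. Common rules have neither property. A light may react to the queues. A driver may wait for a gap on the main road, or block those behind him because his own exit is full.

Our purpose is to treat such rules, directly at the microscopic level. Vehicles move on each road as a totally asymmetric simple exclusion process (TASEP), and the junction is a finite-state mechanism. There are three contributions.
\begin{enumerate}
\item For any number of roads, the junction has deterministic effective fluxes, and they constrain every hydrodynamic limit (Theorem \ref{th:N}).
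\item For three roads, the effective germ always has the same form, given by one point and three curves (Theorem \ref{th:germ}). Apart from continuity, conservation and capacity, there is no closed constraint on the curves (Theorem \ref{th:real}).
\item The limit need not be deterministic. For Riemann data we give an exact criterion in terms of the curves (Theorem \ref{th:dich}).
\end{enumerate}

Let us comment on the proof. The junction is not monotone, but each road is, once its departure times are known. It follows that a road with a long queue looks, from the junction, exactly like a road which started completely full. Our correctors are invariant measures in which some roads are in this situation and the others are finite perturbations of Bernoulli flows. The key step replaces Kato's inequality. It says that the flux of a corrector is reached with positive probability from any state which has the same Bernoulli flows and can feed the saturated roads (Proposition \ref{prop:escape}). This gives both the uniqueness of the effective fluxes and the inequalities which define the germ.

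\subsection{The microscopic problem and standing assumptions}

Let $J$ be a finite set of roads. Road $j$ has a jump rate $v_j>0$, a flux $f_j(p)=v_jp(1-p)$ and a capacity $c_j=v_j/4$. Its sites $x=1,2,\dots$ are numbered from the junction, and each holds at most one vehicle. We call \emph{token} a vehicle on an incoming road, or an empty site on an outgoing road. Thus all tokens move towards the junction. We write $\eta_j(x)\in\{0,1\}$ for the number of tokens at site $x$.

The junction is given by a finite set $\Sigma$, rates $\kappa(\sigma,\sigma')\ge0$, gates $g_j:\Sigma\to\{0,1\}$ and maps $T_j:\Sigma\to\Sigma$. The state $\xi=(\sigma,(\eta_j)_{j\in J})$ has three kinds of transitions:
\begin{itemize}
\item a token of road $j$ jumps from $x+1$ to $x\ge1$ at rate $v_j$, if $x$ holds no token;
\item if $g_j(\sigma)=1$, a token at site $1$ of road $j$ exits at rate $v_j$, and $\sigma$ becomes $T_j\sigma$;
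\item $\sigma$ becomes $\sigma'$ at rate $\kappa(\sigma,\sigma')$ (internal jump).
\end{itemize}
We denote by $N_j(t)$ the number of exits from road $j$ up to time $t$, and define the height
\[
h_j(t,x)=N_j(t)+\sum_{y=1}^x\eta_j(t,y),\qquad x\ge0.
\]

This framework contains every rule of finite range. Suppose that the vehicles within distance $R$ of the junction move with arbitrary rates, which depend on all these vehicles and on finitely many further variables with finitely many values (the phase of a light, the intentions of the drivers). One puts all this information into $\sigma$. Gate $j$ is open when site $R$ of road $j$ holds no token, and the remaining sites are renumbered.

The following assumptions hold throughout the paper.
\begin{itemize}
\item[\bf(H1)] {\bf(Reset)} Some $\sigma_*\in\Sigma$ can be reached from every $\sigma$ by internal jumps of positive rate and steps $\sigma\to T_j\sigma$ with $g_j(\sigma)=1$.
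\item[\bf(H2)] {\bf(Bottleneck)} There are constants $\Lambda_j<c_j$ such that $\limsup_{t\to\infty}N_j(t)/t\le\Lambda_j$ a.s., for every $j$ and every initial state.
\end{itemize}
Assumption (H2) holds for instance if the vehicles of each road $j$ cross some stop line at a rate which never exceeds a constant $\Lambda_j<c_j$, whatever the rest of the rule.

For 1:2 and 2:1 junctions we take $J=\{0,1,2\}$, where road $0$ is alone on its side, and we add the conservation of vehicles:
\begin{itemize}
\item[\bf(H3)] Some function of $\sigma$ is unchanged by internal jumps, increases by $1$ at each exit from road $0$, and decreases by $1$ at each exit from road $1$ or $2$.
\end{itemize}
Then $N_0-N_1-N_2$ is bounded. In terms of tokens, merges and diverges are the same model.

\subsection{The macroscopic problem}

We consider deterministic initial states $\xi^n$ with \emph{profile} $\bar u=(\bar u_j)$, $0\le \bar u_j\le1$. This means that the rescaled heights $H_j^n(t,x)=n^{-1}h_j(nt,\lfloor nx\rfloor)$ satisfy
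\[
H^n_j(0,x)\longrightarrow\bar H_j(x):=\int_0^x\bar u_j\qquad\text{for all }x\ge0.
\]
The laws of $H^n$ are tight and their limits are carried by Lipschitz functions (Lemma \ref{lem:lanes}). If $H$ is a limit in law along a subsequence, we call $u=\partial_xH$ a \emph{hydrodynamic limit}. We say that \emph{the limit is deterministic} if $H^n$ converges in probability, locally uniformly, to a non-random function.

On each road $u$ is an entropy solution of
\begin{equation}\label{eq:CL}
\partial_tu_j-\partial_xf_j(u_j)=0\quad\text{on }(0,\infty)^2,\qquad u_j(0,\cdot)=\bar u_j,\qquad 0\le u_j\le1.
\end{equation}
This is the Lighthill-Whitham-Richards equation for the density of vehicles, which is $u_j(t,-x)$ on an incoming road and $1-u_j(t,x)$ on an outgoing one. Solutions have strong traces at $x=0$, and we set
\[
q_j(t)=f_j(u_j(t,0^+)),\qquad S(t)=\{j\in J:\ u_j(t,0^+)>1/2\}.
\]
The roads in $S(t)$ are called \emph{saturated} and the others \emph{free}. A saturated incoming road carries a queue, while a saturated outgoing road could accept more vehicles than it receives. A junction condition is a relation between $S(t)$ and $q(t)$.

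We also need the cumulative demand of road $j$ and its rate:
\begin{equation}\label{eq:D}
D_j(t)=\min_{y\ge0}\{\bar H_j(y)+tG_j(y/t)\},\qquad r_j=D_j',\qquad\text{where } G_j(z)=\max_{0\le p\le1}\{f_j(p)-pz\}
\end{equation}
and $D_j(0)=0$. They depend on the initial profile only.

\subsection{Main result for any number of roads}

An \emph{open lane} is a single road whose gate is always open. We say that a configuration has \emph{supply at least $s$} if the open lane started from it has a.s.\ at least $st-o(t)$ exits up to time $t$. Let $\pi_p$ denote the Bernoulli product measure of density $p$.

\begin{Definition}{\bf(Correctors)}\\
Let $S\subset J$. For $j\notin S$, let $r_j=f_j(p_j)$ with $0<p_j<1/2$. A corrector of type $(S,r)$ is an invariant probability measure of the microscopic process under which
\begin{itemize}
\item[(C1)] for $j\in S$, $\eta_j$ has a.s.\ supply at least $c_j$;
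\item[(C2)] the law of $(\eta_j)_{j\notin S}$ is absolutely continuous with respect to $\bigotimes_{j\notin S}\pi_{p_j}$;
\item[(C3)] for $j\notin S$, $N_j(t)/t\to r_j$ a.s.
\end{itemize}
\end{Definition}

\begin{Theorem}{\bf(Effective fluxes and hydrodynamic limits)}\label{th:N}\\
Assume (H1) and (H2).
\begin{itemize}
\item[(i)] If correctors of type $(S,r)$ exist, then under all of them $N(t)/t$ converges a.s.\ to the same deterministic vector $\Gamma^S(r)$. Correctors with $S=J$ exist, and we denote their flux by $\bl$.
\item[(ii)] Let $\bar u_j>0$ a.e.\ for all $j$. Almost surely, every hydrodynamic limit solves \eqref{eq:CL} and satisfies
\begin{equation}\label{eq:incl}
q(t)\in\operatorname{conv}\{\Gamma^S(q(t)):\ S\supset S(t)\}\qquad\text{for a.e. }t.
\end{equation}
Here $S$ runs over the sets for which a corrector of type $(S,(q_j(t))_{j\notin S})$ exists.
\end{itemize}
\end{Theorem}

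For one natural class of rules, this already identifies the limit.

\begin{Corollary}{\bf(Rules with fixed proportions)}\label{cor:fifo}\\
Assume (H1), (H2) and $\bar u_j>0$ a.e. Suppose there are $\alpha_j>0$ such that $N_j(t)/\alpha_j-N_k(t)/\alpha_k=o(t)$ a.s., for all $j,k$ and all initial states. Then $\bl=A\alpha$ for some $A\ge0$, the limit is deterministic, and
\[
H_j(t,0)=\alpha_j\min_{0\le s\le t}\Bigl\{\min_{k\in J}\frac{D_k(s)}{\alpha_k}+A(t-s)\Bigr\}.
\]
\end{Corollary}

This is a flux-limited junction in the sense of \cite{IM}. The corollary covers first-in-first-out diverges with any number of exits, when drivers choose their exits independently with fixed probabilities.

\subsection{The effective germ of 1:2 and 2:1 junctions}

Let now $J=\{0,1,2\}$, and let $(j,k,l)$ denote any permutation of $(0,1,2)$. Fluxes take their values in
\[
\Pi=\{q\in\R^3:\ q_0=q_1+q_2,\ \ 0\le q_j<c_j\text{ for all }j\}.
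\]
Consider a point $\bl\in\Pi$ and three curves
\begin{equation}\label{eq:curves}
\gamma^j:(0,\bl_j)\to\Pi\quad\text{continuous, with }\gamma^j_j(s)=s.
\end{equation}
We set $\gamma^j(s)=\bl$ for $s\ge\bl_j$. The vector $\gamma^j(s)$ will be the flux when road $j$ has demand $s$ and the two other roads are saturated. Define
\[
L^j=\gamma^j\bigl((0,\bl_j)\bigr),\qquad
C^l=\{q\in\Pi:\ q_j,q_k>0,\ \ q_k\le\gamma^j_k(q_j),\ \ q_j\le\gamma^k_j(q_k)\},
\]
\[
\cK_J=\{\bl\},\qquad\cK_{\{k,l\}}=L^j,\qquad\cK_{\{l\}}=C^l\cup L^j\cup L^k,\qquad\cK_\emptyset=\cK_{\{0\}}\cup\cK_{\{1\}}\cup\cK_{\{2\}}.
\]
The associated germ is
\begin{equation}\label{eq:germ}
\mathcal G=\bigl\{(p_0,p_1,p_2)\in[0,1]^3:\ (f_j(p_j))_j\in\cK_S\text{ for }S=\{j:p_j>1/2\}\bigr\}.
\end{equation}
Unlike \cite{CFM}, we do not require a germ to be dissipative. A \emph{$\mathcal G$-solution} is an entropy solution of \eqref{eq:CL} with $u(t,0^+)\in\mathcal G$ for a.e.\ $t$. Let $\theta_j\in[0,1/2)$ solve $f_j(\theta_j)=\bl_j$. A profile is \emph{non-critical} if $\bar u_j\notin\{0,\theta_j\}$ a.e., for all $j$.

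\begin{Theorem}{\bf(The effective germ)}\label{th:germ}\\
Assume (H1)--(H3). For $0<s<\bl_j$ there is a corrector of type $(J\setminus\{j\},s)$, and its flux $\gamma^j(s)$ satisfies \eqref{eq:curves}. For a non-critical profile, every hydrodynamic limit is a.s.\ a $\mathcal G$-solution for the germ \eqref{eq:germ}.
\end{Theorem}

The limit is therefore deterministic whenever the $\mathcal G$-solution is unique. To see when this happens, let
\[
B_{jk}=\{(a,b)\in(0,\bl_j)\times(0,\bl_k):\ b\ge\gamma^j_k(a)\text{ and }a\ge\gamma^k_j(b)\}.
\]
We call the junction \emph{bistable} if both inequalities are strict at some point of some $B_{jk}$. At such demands a queue on road $k$ grows while road $j$ is free, and a queue on road $j$ grows while road $k$ is free. A \emph{step profile} is a piecewise constant profile with locally finitely many jumps.

\begin{Theorem}{\bf(Deterministic or random limit)}\label{th:dich}\\
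Assume (H1)--(H3).
\begin{itemize}
\item[(i)] Let $\bar u$ be a non-critical step profile such that $(r_j(t^+),r_k(t^+))\notin B_{jk}$ for all $t\ge0$ and $j\ne k$. Then there is exactly one $\mathcal G$-solution, and it is the deterministic limit.
\item[(ii)] If the junction is not bistable, the limit is deterministic for almost every constant profile.
\item[(iii)] If the junction is bistable, there is a nonempty open set of constant profiles $\bar u$ with the following property. For every $\sigma$ and $\bigotimes_j\pi_{\bar u_j}$-almost every initial configuration, each hydrodynamic limit gives positive probability to two different $\mathcal G$-solutions.
\end{itemize}
\end{Theorem}

The last result shows that the family \eqref{eq:germ} cannot be much reduced.

\begin{Theorem}{\bf(All curves occur in the limit)}\label{th:real}\\
Let $\lambda\in\Pi$ have positive coordinates, and let $\hat\gamma^j:[0,\lambda_j]\to\Pi$ be continuous, with $\hat\gamma^j_j(s)=s$ and $\hat\gamma^j(\lambda_j)=\lambda$. There is a sequence of junctions satisfying (H1)--(H3) along which $\bl\to\lambda$ and $\gamma^j(s)\to\hat\gamma^j(s)$ for all $j$ and $0<s<\lambda_j$.
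\end{Theorem}

\noindent{\it Example 1: traffic lights.} Away from zero and critical fluxes, the germs of \cite{CFM} with limiters below capacity are those for which
\[
\gamma^0(s)=(s,\hat\lambda^1(s),\hat\lambda^2(s)),\qquad\gamma^1(s)=(s+\bl_2,s,\bl_2),\qquad\gamma^2(s)=(\bl_1+s,\bl_1,s),
\]
with $\hat\lambda^1,\hat\lambda^2$ nondecreasing.

\smallskip
\noindent{\it Example 2: fixed proportions.} For the rules of Corollary \ref{cor:fifo}, the three curves lie on one line through the origin. These rules are not bistable.

\smallskip
\noindent{\it Example 3: a random limit.} For small $e>0$, take $\lambda=(2e,e,e)$ and
\[
\hat\gamma^0(s)=(s,s/2,s/2),\qquad\hat\gamma^1(s)=(s+s^2/e,\,s,\,s^2/e),\qquad\hat\gamma^2(s)=(s+s^2/e,\,s^2/e,\,s).
\]
Then $\hat\gamma^1_2(e/2)=\hat\gamma^2_1(e/2)=e/4<e/2$. The junctions of Theorem \ref{th:real} are therefore eventually bistable.

\begin{Remark}{\bf(What is not proved)}
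For four roads or more, we do not claim that \eqref{eq:incl} determines the limit in general. Junctions which let a road run at full capacity are excluded by (H2). We expect that $\gamma^j(s)\to\bl$ as $s\uparrow\bl_j$, but we neither prove nor use this. We do not analyze correctors at $s=\bl_j$, which is why Theorem \ref{th:germ} excludes the densities $\theta_j$.
\end{Remark}

\subsection{Review of the literature}

We refer to \cite{GP} for junction models in traffic flow, to \cite{AKR,MFR} for dissipative germs, and to \cite{IM} for Hamilton-Jacobi equations on junctions.

Most microscopic derivations start from follow-the-leader models. With two roads the result is a flux limiter; see \cite{ACC} for recent work. A diverge with fixed proportions is treated in \cite{CF} by Hamilton-Jacobi methods. The work closest to ours is that of Cardaliaguet \cite{C}, who derives one of the germs of \cite{CFM} at a 2:1 junction, for a periodic light whose period tends to infinity with the scaling. All these proofs use a comparison principle or an approximate $L^1$-contraction across the junction. Our model of the roads is different, and our results do not contain theirs.

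For exclusion processes, hydrodynamic limits with a local defect were obtained in \cite{S01,B}. Sonigo \cite{So} studies a half-line TASEP with a finite-range boundary mechanism, a model due to Grosskinsky, and proves a law of large numbers in a monotone case. Junctions of exclusion processes are studied in the physics literature, see \cite{ZKR}, and symmetry breaking driven by a boundary is known there since \cite{EFGM}.

Two ideas are borrowed. The fact that a minimum of height functions is a height function is the basis of Sepp\"al\"ainen's variational coupling \cite{S99}. Attaching a mean velocity to each set of large coordinates comes from the theory of random walks in an orthant \cite{FMM}, where the choice between several escape directions is known as scattering. Here each coordinate is replaced by an infinite particle system, and the uniqueness of the velocities is the main thing to prove.

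\subsection{Organization of the paper}

Section \ref{sec:germs} is deterministic and proves the uniqueness of $\mathcal G$-solutions. Section \ref{sec:corr} builds the correctors and shows that their fluxes are unique. Section \ref{sec:hydro} contains the passage to the limit and the proof of Theorem \ref{th:real}. Known results are recalled in the appendix.

\section{Germs for junctions with three roads}\label{sec:germs}

\subsection{Reduction to the lengths of the queues}

In this subsection we fix one road and drop its index. Let $u$ be an entropy solution of \eqref{eq:CL} and set
\[
H(t,x)=\int_0^tq+\int_0^xu(t,\cdot),\qquad X(t)=D(t)-H(t,0).
\]
Thus $X'=r-q$. We think of $X$ as the number of tokens delayed by the junction.

\begin{Lemma}{\bf(Queues and traces)}\label{lem:reduction}\\
Assume $\bar u>0$ a.e.
\begin{itemize}
\item[(i)] We have $X\ge0$, and $u$ is determined by $\bar u$ and $X$.
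\item[(ii)] For a.e.\ $t$ with $q(t)<c$, the road is saturated if and only if $X(t)>0$.
\item[(iii)] For a.e.\ $t$ the minimizer in \eqref{eq:D} is unique. If $\theta\in[0,1/2)$ and $\bar u\ne\theta$ a.e., then $r\ne f(\theta)$ a.e. In particular $r>0$ a.e.
\item[(iv)] Let $\bar u$ be a step profile and $t_0\ge0$. Then $r(t_0^+)>0$. On some interval $(t_0,t_0+\delta)$, the function $r$ is either equal to $c$, or equal to $f(p)$ for a value $p<1/2$ of $\bar u$, or rational and strictly increasing.
\end{itemize}
\end{Lemma}

\begin{proof}
The maximizer in the definition of $G(z)$ is $p(z)=(1-z/v)/2$, truncated to $[0,1]$. We have $G'=-p$ and $\partial_t[tG(y/t)]=f(p(y/t))$. Point (i) follows from the Lax-Hopf formula \eqref{eq:LH}.

If $X(t)>0$, then near $(t,0)$ the function $H$ equals the second term of \eqref{eq:LH}. The slope of this term in $x$ is at least $1/2$. If $X(t)=0$ and $y$ is a minimizer in \eqref{eq:D}, then
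\[
H(t,x)-H(t,0)\le tG((y-x)/t)-tG(y/t)\le x/2+o(x).
\]
So for a.e.\ such $t$ the trace is at most $1/2$. Since $q(t)<c$ excludes the trace $1/2$, this proves (ii).

The minimizers $y$ lie in $[0,vt]$, because $\bar H$ is strictly increasing and $G=0$ on $[v,\infty)$. Where $D$ is differentiable they satisfy $r(t)=f(p(y/t))$, which determines $y$. If $r(t)=f(\theta)$, then $y=v(1-2\theta)t$. For a.e.\ such $t$ this is a Lebesgue point of $\bar u$, and optimality gives $\bar u(y)=\theta$. This proves (iii).

For a step profile, a minimizer is either $0$, or a jump point of $\bar u$, or the point $v(1-2p)t$ inside a step of value $p<1/2$. On a short interval to the right of $t_0$, $D$ is thus the minimum of finitely many functions of the form $\alpha+ct+y^2/(4vt)$ or $\alpha+f(p)t$. On a shorter interval it equals one of them. Finally, at a minimizer $y>0$ we have $p(y/t)\ge\bar u(y^-)$, so that $r$ is locally bounded away from $0$.
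\end{proof}

\subsection{Uniqueness}

\begin{Proposition}{\bf(Uniqueness of $\mathcal G$-solutions)}\label{prop:uniq}\\
Let $\mathcal G$ be given by \eqref{eq:curves} and \eqref{eq:germ}, and let $\bar u$ be as in Theorem \ref{th:dich}-(i). Then there is at most one $\mathcal G$-solution.
\end{Proposition}

\begin{proof}
Let $X$ and $\tilde X$ be the queues of two solutions, and assume that they agree on $[0,t_0]$. By Lemma \ref{lem:reduction} it suffices to show that they agree on $I=(t_0,t_0+\delta)$ for some $\delta>0$.

\medskip\noindent{\bf Step 1: choice of $I$.}
By Lemma \ref{lem:reduction}-(iv), for small $\delta$ each road is either \emph{light} ($r_j<\bl_j$ on $I$ and at $t_0^+$) or \emph{heavy} ($r_j>\bl_j$ on $I$). We may also assume that $r_0-r_1-r_2$ is either nonnegative on $I$ or negative on $I$. Write
\[
j\prec k\quad\text{if $j$ is light and }r_j<\gamma^k_j(r_k)\text{ on }I.
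\]
If $k$ is heavy, this only says that $j$ is light. If both roads are light, we use the assumption on $B_{jk}$ and continuity. For small $\delta$ we obtain:
\begin{equation}\label{eq:total}
\text{if $j$ or $k$ is light, then $j\prec k$ or $k\prec j$.}
\end{equation}
We finally take $\delta$ so small that the roads outside $Z=\{j:X_j(t_0)=0\}$ remain saturated on $I$.

\medskip\noindent{\bf Step 2: the rules of the dynamics.}
For a.e.\ $t\in I$, each free road has $X_j=0$ and $q_j=r_j$. We claim that moreover:
\begin{itemize}
\item[(R0)] if no road is free, then $q=\bl$;
\item[(R1)] if only $j$ is free, then $j$ is light and $q=\gamma^j(r_j)$;
\item[(R2)] if exactly $j$ and $k$ are free, or if all roads are free and $\{j,k\}=\{1,2\}$, then $r_k\le\gamma^j_k(r_j)$ and $r_j\le\gamma^k_j(r_k)$.
\end{itemize}
Only (R2) needs a proof. Let $j,k$ be free and $q\in\cK_{\{l\}}$. If $q\in L^k$, then $k$ is light and $r_j=\gamma^k_j(r_k)$. By \eqref{eq:total} we get $k\prec j$, so that $q\in C^l$. The case $q\in L^j$ is symmetric. Hence $q\in C^l$ in all cases.

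It remains to treat three free roads with, say, $q=r\in C^1$. Recall that $\gamma^i_i(s)\le s$ for all $i$ and $s$. From $r_0\le\gamma^2_0(r_2)$ we get $r_1\le\gamma^2_1(r_2)$. From $r_2\le\gamma^0_2(r_0)$ we get $r_1\ge\gamma^0_1(r_0)$, so $1\not\prec0$. If $0$ or $1$ is light, then $0\prec1$, which gives $r_2<\gamma^1_2(r_1)$. If both are heavy, then $r_2\le\gamma^0_2(r_0)=\bl_2=\gamma^1_2(r_1)$. This proves (R2).

\medskip\noindent{\bf Step 3: a distinguished road.}
If $Z=J$ and $r_0\ge r_1+r_2$, then $X_0\ge X_1+X_2$ on $I$, and road $0$ is free only when all roads are. In this case we set $Z'=\{1,2\}$. Otherwise we set $Z'=Z$.

If all roads of $Z'$ are heavy, then (R1) and (R2) cannot occur. Hence $q=\bl$ on $I$ for both solutions, and we are done. Otherwise we claim that some light $j\in Z'$ satisfies $j\prec k$ for all $k\in Z'\setminus\{j\}$.

For $|Z'|\le2$ this is \eqref{eq:total}. Let $Z'=J$, so that $r_0<r_1+r_2$. If neither $1\prec0$ nor $2\prec0$, then $0$ is light and $j=0$ works. Assume then, by symmetry, that $1\prec0$. We have
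\begin{equation}\label{eq:two}
r_2>r_0-r_1>r_0-\gamma^0_1(r_0)\ge\gamma^0_2(r_0).
\end{equation}
If $1\prec2$, take $j=1$. If not, then $2\prec1$. Roads $1$ and $2$ are light, hence so is road $0$. Moreover $r_0<r_1+r_2<\gamma^1_0(r_1)$, that is, $0\prec1$. By \eqref{eq:two} and \eqref{eq:total} we also have $0\prec2$, and $j=0$ works.

\medskip\noindent{\bf Step 4: road $j$ remains free.}
For a.e.\ $t$ with $X_j(t)>0$, the two other roads are not both free. This is clear if $|Z'|\le2$. If $Z'=J$, then $X_0<X_1+X_2$, which settles the case $j=0$. For $j=1$, (R2) would contradict \eqref{eq:two}, and $j=2$ is symmetric. So (R0) or (R1) applies, and $X_j'<0$ by Step 3. Hence $X_j=\tilde X_j=0$ on $I$.

\medskip\noindent{\bf Step 5: conclusion.}
Let $e=q-\gamma^j(r_j)$ and define $\tilde e$ in the same way. Then $e_j=0$, and $e=0$ when $j$ is the only free road.

Let $j=1$; the case $j=2$ is symmetric. We have $e_0=e_2$, and $e_2\le0$ a.e.\ by (R2). Also $\tilde X_0-X_0=\tilde X_2-X_2$. Where this difference is positive we have $\tilde e=0$, so its derivative is $e_2\le0$.

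Let $j=0$. We have $e_1=-e_2$ and $\tilde X_1-X_1=X_2-\tilde X_2$. Where this difference is positive, $X_2>0$ and $\tilde X_1>0$. Then (R1) and (R2) give $e_1\le0$ and $\tilde e_2\le0$, so the derivative $e_1-\tilde e_1$ is nonpositive.

In both cases the difference stays nonpositive. Exchanging the two solutions gives $X=\tilde X$ on $I$.
\end{proof}

\section{Construction of the correctors}\label{sec:corr}

In this section $J$ is any finite set, and (H3) is not used.

\subsection{Comparison on a single road}

All processes are built from the same independent Poisson clocks. There is one clock for each internal jump, and one of rate $v_j$ for each road $j$ and each $x\in\Z$. Clock $x$ moves a token from $x+1$ to $x$ if possible. In particular clock $0$ governs the exits.

Fix a road. A \emph{lane} is a process on $\{1,2,\dots\}$ which obeys the clocks $x\ge1$ and whose exits occur at some of the rings of clock $0$. When clock $x\ge1$ rings, its height changes according to
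\begin{equation}\label{eq:minplus}
h(x)\ \longleftarrow\ \min\{h(x-1)+1,\ h(x+1)\}.
\end{equation}
For an open lane we have in addition $h(0)\leftarrow h(1)$ when clock $0$ rings. These rules preserve the order of heights and commute with minima and with the addition of constants. A solution of \eqref{eq:minplus} is determined by its initial value and by $h(\cdot,0)$. We denote by $\omega$ the open lane started from the full configuration. Superscripts indicate the lane to which a height or a count refers.

\begin{Lemma}{\bf(A long queue hides the initial data)}\label{lem:queue}\\
Let $\eta$ be a lane, $\varphi$ the open lane with the same initial configuration, and $Q=N^\varphi-N^\eta$. At all times,
\begin{equation}\label{eq:queue}
\eta\ge\varphi,\qquad\sum_x(\eta(x)-\varphi(x))\le Q,\qquad\eta(x)\ge\omega(x)\ \text{ for }1\le x\le Q.
\end{equation}
\end{Lemma}

\begin{proof}
Each ring preserves the sitewise order $\eta\ge\varphi$. The number of discrepancies changes only through exits, so it equals $Q$.

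Let $\chi$ be the lane which starts full and has the same exit times as $\eta$. It is well defined because the order $\chi\ge\eta$ is preserved. In the same way $\chi\ge\omega$. The function $\min(h^\varphi,h^\chi)$ obeys \eqref{eq:minplus} and has the initial and boundary values of $h^\eta$. So it equals $h^\eta$. For $x\le Q$ we have $h^\chi(x)\le N^\eta+x\le N^\varphi\le h^\varphi(x)$. Hence $\eta=\chi\ge\omega$ on $[1,Q]$.
\end{proof}

\subsection{Uniqueness of the effective fluxes}

For a Borel set $B\subset\R^J$, let $E_B$ be the event that $N(t)/t$ converges to a point of $B$.

\begin{Lemma}{\bf(Finitely many transitions)}\label{lem:moves}\\
Let $E$ be $E_B$ or its complement. Assume that $\xi'$ is obtained from $\xi$ by finitely many transitions of positive rate. If $\PP_{\xi'}(E)>0$, then $\PP_\xi(E)>0$.
\end{Lemma}

\begin{proof}
It suffices to treat one transition. Consider the finitely many clocks which read or modify a coordinate involved in it. For small $\delta$, with positive $\PP_{\xi'}$-probability, $E$ occurs and none of these clocks rings in $[0,\delta]$. Now start from $\xi$, let the clock of the transition ring once in $[0,\delta]$, and keep all other rings. The state at time $\delta$ is the same. We conclude by the independence of the clocks and the Markov property.
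\end{proof}

\begin{Proposition}{\bf(The flux of a corrector is accessible)}\label{prop:escape}\\
Let $\mu$ be a corrector of type $(S,r)$ with $\PP_\mu(E_B)=1$. Let $\nu$ be a probability measure on states which satisfies (C2) for the same $(S,r)$. Assume that, for each $j\in S$, $\eta_j$ has $\nu$-a.s.\ supply at least $s_j$, where $s_j>\sup_{q\in B}q_j$. Then $\PP_\nu(E_B)>0$.
\end{Proposition}

\begin{proof}
Under $\mu$ and $\nu$, every road has infinitely many tokens. By (H1), fix for each $\sigma$ a path to $\sigma_*$, and let $k_j(\sigma)$ be the number of tokens of road $j$ that it uses. Define $\Psi_{L,M}\xi$ as follows. Replace $\sigma$ by $\sigma_*$ and remove the first $k_j(\sigma)$ tokens of each road $j$. Then move the next $L$ tokens to the sites $1,\dots,L$ if $j\notin S$, and the next $M$ tokens to the sites $1,\dots,M$ if $j\in S$. This takes finitely many transitions. Let $\Psi_L\xi$ be the same state with the roads of $S$ replaced by full roads.

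\medskip\noindent{\bf Step 1: the free roads forget their law.}
We claim that the laws of $\Psi_L\xi$ under $\mu$ and $\nu$ are at a total variation distance $\varepsilon_L\to0$.

The state $\Psi_L\xi$ is determined by the following data for $j\notin S$: the position in $\xi$ of token number $k_j(\sigma)+L+1$, and the gaps behind it. Under $\bigotimes\pi_{p_j}$ the gaps are independent geometric variables. By (C2), conditionally on $\sigma$, the law of the gaps has a density with respect to this law. Up to an arbitrarily small error in $L^1$, we may assume that the density depends only on the first $m$ gaps of each road.

Each of the above positions is then a sum of $L-m$ independent geometric variables and of an independent variable whose law does not depend on $L$. The later gaps are independent and geometric. By the local limit theorem, a fixed shift changes the law of a sum of $L-m$ geometric variables by $o(1)$ in total variation. The claim follows.

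\medskip\noindent{\bf Step 2: the saturated roads can be taken full.}
Let $\xi$ be a state whose roads $j\in S$ have supply at least $s_j'>0$. Let $N^*$ and $h^*$ be the counts and heights of the process started from $\Psi_L\xi$. We claim that, a.s.\ on the event
\[
\mathcal A=\{\limsup_{t\to\infty}N^*_j(t)/t<s_j'\text{ for all }j\in S\},
\]
the process started from $\Psi_{L,M}\xi$ has counts $N^*$ at all times, as soon as $M$ is large enough.

Fix $j\in S$ and drop the index. Let $\varphi$ be the open lane started from road $j$ of $\xi$, and $h^M$ the height of the open lane started from road $j$ of $\Psi_{L,M}\xi$. Comparing initial heights, we get
\[
h^M\ge h^\varphi-k(\sigma),\qquad h^M\ge\min(h^\omega,M)\ge\min(h^*,M).
\]
On $\mathcal A$, the first inequality gives $h^M(t,x)\ge h^*(t,x)$ for $x\in\{0,1\}$ and $t\ge t_1$, where the random time $t_1$ does not depend on $M$. The second gives the same for $t\le t_1$ if $M\ge h^*(t_1,1)$.

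For such $M$, the function $\min(h^M,h^*)$ obeys \eqref{eq:minplus}, starts from road $j$ of $\Psi_{L,M}\xi$, and agrees with $h^*$ at $x=0$ and $x=1$. The junction only reads site $1$. So if we replace $h^*$ by this function on each road of $S$, we obtain the trajectory started from $\Psi_{L,M}\xi$. This proves the claim.

\medskip\noindent{\bf Step 3: conclusion.}
Lemma \ref{lem:moves}, applied to the complement of $E_B$, gives $\PP_{\Psi_{L,M}\xi}(E_B)=1$ for $\mu$-a.e.\ $\xi$. By (C1), Step 2 applies with $s_j'=c_j$, and then $\mathcal A$ is almost sure by (H2). Letting $M\to\infty$, we get $\PP_{\Psi_L\xi}(E_B)=1$ for $\mu$-a.e.\ $\xi$.

By Step 1, $\int\PP_{\Psi_L\xi}(E_B)\,\nu(d\xi)\ge1-\varepsilon_L>0$ for large $L$. We apply Step 2 again, now with $s_j'=s_j$, so that $E_B\subset\mathcal A$. It gives $\int\PP_{\Psi_{L,M}\xi}(E_B)\,\nu(d\xi)>0$ for large $M$. Lemma \ref{lem:moves} ends the proof.
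\end{proof}

\begin{Corollary}{\bf(Uniqueness and stability inequalities)}\label{cor:escape}\\
Assume that a corrector of type $(S,r)$ exists.
\begin{itemize}
\item[(i)] All correctors of this type have the same a.s.\ constant flux $\Gamma^S(r)$.
\item[(ii)] Let $\nu$ satisfy (C2), and let each road $j\in S$ have $\nu$-a.s.\ supply at least $s_j>\Gamma^S_j(r)$. Then $\PP_\xi(N(t)/t\to\Gamma^S(r))>0$ for $\nu$-a.e.\ $\xi$.
\item[(iii)] If a corrector of type $(S',r')$ exists, where $S'\subsetneq S$ and $r'=r$ outside $S$, then $r'_j\le\Gamma^S_j(r)$ for some $j\in S\setminus S'$.
\end{itemize}
\end{Corollary}

\begin{proof}
Under an invariant measure, $N(t)/t$ converges a.s.\ by the ergodic theorem. The limit is a.s.\ a function of the initial state, and lies in $\prod[0,\Lambda_j]$. If (i) fails, there are correctors $\mu,\nu$ of type $(S,r)$, possibly equal, and a Borel set $B\subset\prod[0,\Lambda_j]$ with $\PP_\mu(E_B)>0$ and $\PP_\nu(E_B)<1$. Conditioning on an invariant event preserves invariance and (C1)--(C3). So we may assume $\PP_\mu(E_B)=1$ and $\PP_\nu(E_B)=0$. This contradicts Proposition \ref{prop:escape} with $s_j=c_j$.

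For (ii), apply the proposition with $B=\{\Gamma^S(r)\}$ to $\nu$ conditioned on any set of positive measure.

For (iii), let $\nu$ be a corrector of type $(S',r')$. The roads $j\in S'$ have supply at least $c_j>\Gamma^S_j(r)$. By (C2) and Lemma \ref{lem:lanes}, the roads $j\in S\setminus S'$ have supply at least $r_j'$. If $r_j'>\Gamma^S_j(r)$ for all of them, then (ii) contradicts (C3).
\end{proof}

\subsection{Existence}

We enlarge the process. For each road $j$ we add the open lanes $\varphi_j$ and $\omega_j$, and a TASEP $\zeta_j$ on $\Z$ which initially agrees with $\eta_j$ on $x\ge1$. The restriction of $\zeta_j$ to $x\ge1$ is a lane. We also add the counters
\[
Q_j=N^{\varphi_j}-N_j,\qquad K_j=N^{\varphi_j}-N^{\zeta_j}.
\]
We let them take values in $\Z\cup\{\pm\infty\}$, the infinite values being absorbing. The enlarged process $\Xi$ is then a Feller process on a compact space. By Lemma \ref{lem:queue} it stays in the closed set $\mathcal X$ where \eqref{eq:queue} holds for all the pairs $(\eta_j,Q_j)$ and $(\zeta_j,K_j)$. The \emph{mean flux} of a lane under a measure is the expectation of its exit rate. It depends continuously on the measure.

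Let $F\subset J$, and let $r_j=f_j(p_j)$ with $0<p_j<1/2$ for $j\in F$. An invariant measure $\mathbf M$ of $\Xi$ carried by $\mathcal X$ is called \emph{$(F,r)$-admissible} if
\begin{itemize}
\item each $\omega_j$ has mean flux $c_j$;
\item $Q_j=\infty$ a.s.\ for $j\notin F$;
\item $(\zeta_j)_{j\in F}$ has law $\bigotimes_{j\in F}\pi_{p_j}$.
\end{itemize}

\begin{Lemma}{\bf(Decomposition into correctors)}\label{lem:decomp}\\
Let $\mathbf M$ be $(F,r)$-admissible, and let $w_S$ be the probability of the event $\{\{j:Q_j=\infty\}=S\}$. If $w_S>0$, then $S\supset J\setminus F$, and the law of $\xi$ given this event is a corrector of type $(S,r)$. In particular the mean flux of $(\eta_j)_j$ is $\sum_Sw_S\Gamma^S(r)$. Moreover, a.s., $N^{\omega_j}(t)/t\to c_j$ for all $j$ and $N^{\varphi_j}(t)/t\to r_j$ for $j\in F$.
\end{Lemma}

\begin{proof}
Under $\mathbf M$, $N^{\omega_j}(t)/t$ converges a.s., and the limit has mean $c_j$. The limit is at most $c_j$, by comparison with the open lane started full and Lemma \ref{lem:lanes}. So it equals $c_j$. Hence $\omega_j$, and every configuration above it, has supply at least $c_j$. By \eqref{eq:queue}, this applies to $\eta_j$ on $\{Q_j=\infty\}$ and to $\zeta_j$ on $\{K_j=\infty\}$.

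For $j\in F$, the configuration $\zeta_j$ has density $p_j<1/2$. By Lemma \ref{lem:lanes} it cannot have supply $c_j$. Thus $K_j<\infty$ a.s. A finite stationary process is $o(t)$ in probability, so $\varphi_j$ has the same flux as $\zeta_j$, namely $r_j$.

The events in the statement are invariant, so the conditional laws are invariant. We have just proved (C1). For $j\notin S$ both $Q_j$ and $K_j$ are finite. This gives (C3), and shows that $\eta_j$ and $\zeta_j$ differ at finitely many sites $x\ge1$. There are countably many such modifications, and each preserves the null sets of $\bigotimes\pi_{p_j}$. This gives (C2).
\end{proof}

\begin{Proposition}{\bf(The point and the curves)}\label{prop:exist}\\
There is a corrector with $S=J$; let $\bl$ be its flux. A corrector of type $(J\setminus\{j\},s)$ exists if $0<s<\bl_j$, and does not exist if $s>\bl_j$. Its flux $\gamma^j(s)$ is continuous on $(0,\bl_j)$.
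\end{Proposition}

\begin{proof}
Start with all roads full. By (H2) and Lemma \ref{lem:lanes}, $Q_k(t)\to\infty$ for all $k$. Any limit point of the time averages of the law of $\Xi$ is therefore admissible with $F=\emptyset$, and yields a corrector with $S=J$.

Let $s=f_j(p)<\bl_j$ with $0<p<1/2$. Start now with $\zeta_j$ of law $\pi_p$ and the other roads full. A limit point $\mathbf M_s$ of the time averages is $(\{j\},s)$-admissible. The mean flux of road $j$ is $w_J\bl_j+(1-w_J)s$. It is at most $s$, because $N_j\le N^{\varphi_j}$ along the original process. Hence $w_J=0$, and $\mathbf M_s$ yields a corrector of type $(J\setminus\{j\},s)$. Nonexistence for $s>\bl_j$ is Corollary \ref{cor:escape}-(iii).

Let $s_m\to s\in(0,\bl_j)$. A limit point of $\mathbf M_{s_m}$ is $(\{j\},s)$-admissible. So every limit point of $\gamma^j(s_m)$ has the form $w\bl+(1-w)\gamma^j(s)$. Its $j$-th coordinate is $s$, whence $w=0$.
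\end{proof}

\section{Proof of the hydrodynamic limit}\label{sec:hydro}

\subsection{Proof for any number of roads}

\begin{proof}[Proof of Theorem \ref{th:N}]
Point (i) is contained in Corollary \ref{cor:escape} and Proposition \ref{prop:exist}. We prove (ii). We start $\Xi$ from $\xi^n$, with each $\zeta_j$ empty on $x\le0$.

\medskip\noindent{\bf Step 1: occupation measures.}
Consider the random measure $dt\,\delta_{\Xi(nt)}$ on $[0,\infty)\times\mathcal X$. Along a further subsequence it converges in law, jointly with $H^n$, to a measure $dt\,\mathbf M_t$. By Lemma \ref{lem:lanes}, $u=\partial_xH$ solves \eqref{eq:CL}, and $Q_j(nt)/n$ converges to $X_j(t)=D_j(t)-H_j(t,0)$.

Let $Y_s$ be a fixed function of $\Xi(s)$ and of the clocks on $[s,s+T]$, with uniformly bounded second moment. The variables $Y_s-\EE[Y_s\mid\Xi(s)]$ are uncorrelated at distance larger than $T$. Hence
\begin{equation}\label{eq:avg}
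\frac1n\int_{na}^{nb}\bigl(Y_s-\EE[Y_s\mid\Xi(s)]\bigr)\,ds\longrightarrow0\quad\text{in }L^2.
\end{equation}
We take $Y_s=\psi(\Xi(s+T))$, with $\psi$ in a countable dense set of continuous functions and $T$ rational. We find that a.s., for a.e.\ $t$, the measure $\mathbf M_t$ is invariant.

Each count differs from the integral of its rate by a martingale with variance $O(t)$. So, under $\mathbf M_t$, the mean flux of $\eta_j$ is $q_j(t)$ and that of $\omega_j$ is $c_j$. By (H2), $q_j(t)\le\Lambda_j$. Lemma \ref{lem:reduction} then gives, for a.e.\ $t$,
\[
F(t):=\{j:X_j(t)=0\}=J\setminus S(t).
\]

\medskip\noindent{\bf Step 2: $\mathbf M_t$ is admissible.}
Let $p_j(t)\in(0,1/2]$ solve $f_j(p_j(t))=r_j(t)$. For a.e.\ $t$ the minimizer in \eqref{eq:D} is unique. The entropy solution on $\R$ with datum $\bar u_j\mathbf 1_{x>0}$ is then continuous at $(t,0)$, with value $p_j(t)$. The processes $\zeta_j$ are independent. By Theorem \ref{th:tasep}-(ii), the expectation of the $\zeta$-marginal of $\mathbf M_t$ is therefore $\bigotimes_j\pi_{p_j(t)}$. This marginal is a.s.\ invariant and its expectation is extremal, by Theorem \ref{th:tasep}-(iii). So it equals $\bigotimes_j\pi_{p_j(t)}$ a.s.

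For a.e.\ $t$ and $j\in F(t)$, we have $r_j(t)=q_j(t)<c_j$, so that $p_j(t)<1/2$. For $j\notin F(t)$, we have $X_j>0$ near $t$, so that $Q_j=\infty$ holds $\mathbf M_t$-a.s. Thus $\mathbf M_t$ is $(F(t),q(t))$-admissible. Lemma \ref{lem:decomp} gives
\begin{equation}\label{eq:mix}
q(t)=\sum_{S\supset S(t)}w_S(t)\,\Gamma^S(q(t)),
\end{equation}
which is \eqref{eq:incl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fifo}]
Every corrector has a flux of the form $a\alpha$, and in particular $\bl=A\alpha$. Corollary \ref{cor:escape}-(iii) with $S=J$ gives $a\le A$. By \eqref{eq:mix}, $H_j(t,0)=\alpha_jW(t)$ for a function $W$ with $W'\le A$. By Lemma \ref{lem:reduction}, $W\le\min_kD_k/\alpha_k$, and $W'=A$ where this inequality is strict. These properties give the stated formula. The formula determines $u$ by Lemma \ref{lem:reduction}-(i).
\end{proof}

The weights in \eqref{eq:mix} are not arbitrary. The next lemma says that a group of queues cannot all be long if they all shrink whenever they are all long.

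\begin{Lemma}{\bf(A constraint on the weights)}\label{lem:weights}\\
Almost surely, for a.e.\ $t$ and every nonempty $F'\subset F(t)$,
\[
\sum_{S\supset F'}w_S(t)\,\max_{j\in F'}\bigl(q_j(t)-\Gamma^S_j(q(t))\bigr)\ge0.
\]
\end{Lemma}

\begin{proof}
Fix $F'$ and let $V=\min_{j\in F'}Q_j$. For $R>0$, let $U(0)=0$ and $U'(a)=\min(a/R,1)$ for $a\ge0$. Denote by $\Delta$ the increment over $[s,s+T]$. Since $\Delta V\le\max_{F'}\Delta Q_j$, we have
\[
\Delta U(V)\le U'(V(s))\max_{j\in F'}\Delta Q_j+\frac{(\Delta V)^2}{2R}.
\]
The functions $U'(V)$ and $\Theta_T(\Xi)=\EE_\Xi\max_{F'}(N^{\varphi_j}(T)-N_j(T))$ are continuous on $\mathcal X$. The conditional expectation of $(\Delta V)^2$ is bounded by a constant $C_T$. We integrate over $s\in[na,nb]$, divide by $n$, and use \eqref{eq:avg} and $|U(V)-V|\le R$. This gives
\[
T\,\frac{d}{dt}\min_{j\in F'}X_j\le\int U'(V)\,\Theta_T\,d\mathbf M_t+\frac{C_T}{R}\qquad\text{for a.e. }t.
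\]
The left-hand side vanishes for a.e.\ $t$ such that $F'\subset F(t)$. Letting $R\to\infty$, we get $\int_{\{V=\infty\}}\Theta_T\,d\mathbf M_t\ge0$. We divide by $T$, let $T\to\infty$, and apply Lemma \ref{lem:decomp}.
\end{proof}

\subsection{Proof for 1:2 and 2:1 junctions}

\begin{proof}[Proof of Theorem \ref{th:germ}]
The curves are given by Proposition \ref{prop:exist}. They lie in $\Pi$ by (H2) and (H3), as do $\bl$ and $q(t)$. Fix a time $t$ at which \eqref{eq:mix} and Lemma \ref{lem:weights} hold, and write $q=q(t)$. The profile is non-critical, so by Lemma \ref{lem:reduction}-(iii) we may assume that $q_j\notin\{0,\bl_j\}$ for $j\in F(t)$. We have to show that $q\in\cK_{S(t)}$.

\medskip\noindent{\bf Case A: $w_{\{l\}}>0$ for some $l$.}
Then $S(t)\subset\{l\}$. We use Corollary \ref{cor:escape}-(iii) with $S'=\{l\}$. If $q_j<\bl_j$, the choice $S=\{k,l\}$ gives $q_k\le\gamma^j_k(q_j)$. If $q_j>\bl_j$, the choice $S=J$ gives $q_k\le\bl_k=\gamma^j_k(q_j)$. Exchanging $j$ and $k$, we obtain $q\in C^l\subset\cK_{S(t)}$.

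\medskip\noindent{\bf Case B: $w_\emptyset>0$.}
Then $S(t)=\emptyset$, and we use the same corollary with $S'=\emptyset$. If $q_1<\bl_1$, the choice $S=\{0,2\}$ gives $q_0\le\gamma^1_0(q_1)$ or $q_2\le\gamma^1_2(q_1)$. These two inequalities are equivalent. If $q_1>\bl_1$, the choice $S=J$ gives $q_0\le\bl_0$ or $q_2\le\bl_2$, and hence $q_2\le\bl_2$. Exchanging $1$ and $2$, we obtain $q\in C^0\subset\cK_\emptyset$.

\medskip\noindent{\bf Case C: only sets with $|S|\ge2$ have positive weight.}
Let $w_j=w_{J\setminus\{j\}}$ and $F'=\{j:w_j>0\}\subset F(t)$. If $F'$ is empty, then $q=\bl$. No road is then free, and we are done.

Otherwise, Proposition \ref{prop:exist} gives $q_j<\bl_j$ for all $j\in F'$. The only set $S\supset F'$ which can have positive weight is $J$. Lemma \ref{lem:weights} thus forces $w_J=0$. With $d^j=q-\gamma^j(q_j)$, equation \eqref{eq:mix} becomes $\sum_{j\in F'}w_jd^j=0$.

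If $d^j=0$ for some $j\in F'$, then $q\in L^j\subset\cK_{S(t)}$. Assume that none vanishes. Since $d^j_j=0$ and $d^j_0=d^j_1+d^j_2$, these vectors are pairwise independent. Hence $F'=J$, $S(t)=\emptyset$, and for some $b\ne0$,
\[
w_0d^0=b\,(0,1,-1),\qquad w_1d^1=b\,(1,0,1),\qquad w_2d^2=b\,(-1,-1,0).
\]
If $b>0$, then $d^0_2<0$ and $d^2_0<0$, so $q\in C^1$. If $b<0$, then $d^0_1<0$ and $d^1_0<0$, so $q\in C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dich}]
Point (i) follows from tightness, Theorem \ref{th:germ} and Proposition \ref{prop:uniq}.

For a constant profile we have $r_j\equiv f_j(\min(\bar u_j,1/2))$. If the junction is not bistable, each $B_{jk}$ is contained in two continuous graphs, and so has measure zero. Then (i) applies to almost every constant profile. This is (ii).

If the junction is bistable, then for some $j\ne k$ the conditions
\[
\gamma^j_k(a)<b<\bl_k,\qquad\gamma^k_j(b)<a<\bl_j
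\]
hold on a nonempty open set of pairs $(a,b)$. Take $\bar u_j,\bar u_k<1/2$ with $f_j(\bar u_j)=a$ and $f_k(\bar u_k)=b$, and take $\bar u_l>1/2$. Under the Bernoulli measure, roads $j,k,l$ have supplies at least $a,b,c_l$. We apply Corollary \ref{cor:escape}-(ii) with $S=\{k,l\}$ and with $S=\{j,l\}$. For almost every initial configuration, $N(t)/t$ converges to $\gamma^j(a)$ with positive probability and to $\gamma^k(b)$ with positive probability. These vectors differ in their $k$-th coordinate. Each hydrodynamic limit therefore charges the two solutions with $q\equiv\gamma^j(a)$ and $q\equiv\gamma^k(b)$.
\end{proof}

\subsection{Junctions with prescribed curves}

\begin{proof}[Proof of Theorem \ref{th:real}]
{\bf Step 1: the junction.}
For $z\in[0,1]^3$, let $P(z)=\hat\gamma^j(\lambda_jz_j)$, where $j$ is the first index at which $z_j$ is minimal. We give each road a buffer which holds $m_j\le R$ tokens. Thus $\Sigma=\{0,\dots,R\}^3$, gate $j$ is open if $m_j<R$, and $T_j$ increases $m_j$ by one. Set $z=m/R$. For $k=1,2$, an internal jump decreases $m_0$ and $m_k$ by one, at rate
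\[
b_k=P_k(z)\,\mathbf 1_{\{m_0m_k>0\}}.
\]
Buffer $0$ is served at rate $b_0=b_1+b_2$. Assumption (H1) holds with $\sigma_*=(R,R,R)$, and (H3) holds with the function $m_0-m_1-m_2$. Assumption (H2) holds because $b_i\le\Lambda_i:=\sup P_i<c_i$.

\medskip\noindent{\bf Step 2: a balance inequality.}
Consider the invariant measure built in the proof of Proposition \ref{prop:exist}, either with all roads full or with a demand $s$ on road $j$. The flux of the corresponding corrector is $\EE b$. The open lanes $\varphi_i$ do not depend on the junction. By a diagonal extraction we may assume that their law does not depend on $R$. Let $s_i$ be the flux of $\varphi_i$: it is $c_i$ for a road started full, and $s$ otherwise.

Let $\psi\ge0$ be a $C^1$ function on $[0,1]$ which vanishes near $1$. We apply stationarity to a primitive of $\psi$ and get, for fixed $T$ and as $R\to\infty$,
\[
\EE\bigl[\psi(z_i(0))\,(m_i(T)-m_i(0))\bigr]=o(1).
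\]
If $\psi(z_i(0))>0$, gate $i$ stays open on $[0,T]$ except on an event of probability $o(1)$. Since $\eta_i\ge\varphi_i$, the buffer then receives at least $N^{\varphi_i}(T)$ tokens. It loses tokens at rate $b_i$, and $z_i$ varies by $O(1/R)$ in $L^2$ on $[0,T]$. Therefore
\[
T\,\EE[\psi(z_i)(s_i-b_i)]\le\|\psi\|_\infty\,\EE|N^{\varphi_i}(T)-s_iT|+o(1).
\]
We let $R\to\infty$ and then $T\to\infty$. By Lemma \ref{lem:decomp},
\begin{equation}\label{eq:balance}
\limsup_{R\to\infty}\EE[\psi(z_i)(s_i-b_i)]\le0.
\end{equation}

\medskip\noindent{\bf Step 3: conclusion.}
For a road started full we have $s_i-b_i\ge c_i-\Lambda_i>0$, so \eqref{eq:balance} gives $z_i\to1$ in probability. When all roads are full, this yields $\bl=\EE b\to\lambda$.

Fix now $0<s<\lambda_j$. Then $s<\bl_j$ for large $R$. Since $z_k,z_l\to1$ and the three curves end at $\lambda$, we have $P(z)-\hat\gamma^j(\lambda_jz_j)\to0$ in probability. In particular $b_j\le\lambda_jz_j+o(1)$. Taking $\psi$ supported in $[0,s/\lambda_j)$ in \eqref{eq:balance}, we get $z_j\ge s/\lambda_j-o(1)$ in probability. So the buffers are nonempty with probability tending to one, and $b-\hat\gamma^j(\lambda_jz_j)\to0$. Since $\EE b_j=s$, it follows that $\lambda_jz_j\to s$ in probability. Hence $\gamma^j(s)=\EE b\to\hat\gamma^j(s)$.
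\end{proof}

\appendix

\section{Appendix}

We gather here the classical facts used above. The index of the road is dropped.

\subsection{The Lax-Hopf formula on a half-line}

\begin{Theorem}{\bf(Traces and representation formula; \cite{Pa,KR,Li})}\\
An entropy solution $u$ of \eqref{eq:CL} has a strong trace at $x=0$. The function $H(t,x)=\int_0^tq+\int_0^xu(t,\cdot)$ is a Lipschitz viscosity solution of $\partial_tH=f(\partial_xH)$ in $(0,\infty)^2$. Conversely, the space derivative of such a viscosity solution is an entropy solution. Moreover, for $t,x>0$,
\begin{equation}\label{eq:LH}
H(t,x)=\min\Bigl\{\min_{y\ge0}\Bigl[\bar H(y)+tG\Bigl(\frac{y-x}t\Bigr)\Bigr],\ \inf_{0\le s<t}\Bigl[H(s,0)+(t-s)G\Bigl(\frac{-x}{t-s}\Bigr)\Bigr]\Bigr\}.
\end{equation}
\end{Theorem}

\subsection{The exclusion process on the line}

\begin{Theorem}{\bf(Hydrodynamics, local equilibrium, ergodicity)}\label{th:tasep}\\
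Let $\zeta^n$ be TASEPs on $\Z$, with jumps to the left at rate $v$, built from the same clocks. Assume that their initial configurations are deterministic and have a profile $w_0$. Let $w$ be the entropy solution of $\partial_tw-\partial_xf(w)=0$ on $\R$ with datum $w_0$.
\begin{itemize}
\item[(i)] {\rm(\cite{BGRS})} Almost surely, $n^{-1}\sum_x\zeta^n(nt,x)\delta_{x/n}\to w(t,x)\,dx$ vaguely, locally uniformly in $t$.
\item[(ii)] {\rm(\cite{BM})} If $t>0$ and $w$ is continuous at $(t,0)$, the law of $\zeta^n(nt)$ converges to $\pi_{w(t,0)}$.
\item[(iii)] {\rm(\cite{Sa})} For finitely many independent TASEPs on $\Z$, a product of Bernoulli measures is ergodic, hence extremal among invariant measures.
\end{itemize}
\end{Theorem}

The argument for (iii) is the same as for a single process. An invariant function has zero Dirichlet form. It is then invariant under finite permutations of each line, and so constant by the Hewitt-Savage law.

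\begin{Lemma}{\bf(Limits of lanes)}\label{lem:lanes}\\
Consider lanes, adapted to the clocks, whose initial configurations have a profile $\bar u$. Their rescaled heights are tight, and for any limit $H$ the function $\partial_xH$ is a.s.\ an entropy solution of \eqref{eq:CL} with boundary flux $\partial_tH(\cdot,0)$. For open lanes, $N^\varphi(nt)/n\to D(t)$ in probability, locally uniformly. If a fixed configuration has density $p$, then $N^\varphi(t)/t\to f(\min(p,1/2))$ in probability, and the configuration has supply at least $f(\min(p,1/2))$.
\end{Lemma}

\begin{proof}
Heights are $1$-Lipschitz in $x$, and their time increments are bounded by those of the clocks. This gives tightness and Lipschitz limits. Information travels at finite speed. So, on a short macroscopic time interval and away from $x=0$, a lane agrees with high probability with a TASEP on $\Z$. By compactness, the convergence in probability in Theorem \ref{th:tasep}-(i) is uniform in the initial configuration, and we may apply it conditionally on the state at any rational time. Hence $\partial_tH=f(\partial_xH)$ and $\partial_xH$ is an entropy solution in $x>0$.

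By \eqref{eq:LH}, every limit satisfies $H(t,0)\le D(t)$. Let $\zeta$ be the TASEP on $\Z$ with the same data on $x\ge1$ and no token on $x\le0$. Then $N^\varphi\ge N^\zeta$, and $N^\zeta(t)$ is the number of tokens in $x\le0$ at time $t$. By Theorem \ref{th:tasep}-(i) and the Hopf-Lax formula on $\R$, $N^\zeta(nt)/n\to D(t)$ a.s. For a constant profile $p$ we have $D(t)=tf(\min(p,1/2))$, which gives the last statement.
\end{proof}

\end{document}
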